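# Products of maps of bounded corank and the prime 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lippner and Szűcs constructed a product on the rational cobordism groups of Morin maps. We construct it over $\mathbb Z[\frac12]$ and extend it to all odd coranks. We lift their singular-stratum homomorphisms to ring endomorphisms, and we compute the enlarged rational ring by generators and relations. We determine exactly which coranks and codimensions admit a product away from 2. Finally, we show that 2 must be inverted: there is no integral product of Morin maps, even if any fixed number of extra target dimensions is allowed.

## 1. Results

For $r\ge0$ and $k\ge1$, let $C_r(n,k)$ be the cobordism group of smooth maps $f:M^n\to\mathbb R^{n+k}$, with $M$ closed and oriented, such that $\dim\ker df\le r$ everywhere. Cobordisms map to $\mathbb R^{n+k}\times[0,1]$ and satisfy the same bound. The bound is an open condition, so requiring genericity does not change the group. Thus $C_0$ is the cobordism group of immersions and $C_1$ that of Morin maps.

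Put $\Lambda=\mathbb Z[\frac12]$. We use the source map $\operatorname{src}:C_r(n,k)\to\Omega_n$, and the Cartesian product and hyperplane projection
$$\times:C_r(n,k)\otimes C_{r'}(n',k')\to C_{r+r'}(n+n',k+k'),\qquad \pi:C_{r-1}(n,k+1)\to C_r(n,k).$$
A biadditive pairing $\mu$ *covers the product of manifolds* if $\operatorname{src}\mu(x,y)=\operatorname{src}(x)\operatorname{src}(y)$.

### Previous results

Szűcs [Sz1] computed the ranks of $C_1(n,k)$ and showed that $\pi:C_0\to C_1$ is rationally onto. Lippner and Szűcs [LS] used this to make $\bigoplus C_1(n,k)\otimes\mathbb Q$ a ring graded by $(n,k+1)$. They proved that in odd codimension the strata $\Sigma^{1_j}$, $j$ even, give ring homomorphisms to $\Omega_*\otimes\mathbb Q$, and they used these to compute the ring.

Later work computes groups of Morin maps and projected immersions in special codimensions, often modulo small primes; see [Sz2], [C2] and the survey [C1]. Obstructions to Morin maps of a given manifold are studied in [FM]. To my knowledge, the rational, corank-one theorem of [LS] is still the strongest result on this ring structure.

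### New results

**Theorem A.** For odd $r$, the map $\pi:C_{r-1}(n,k+1)\otimes\Lambda\to C_r(n,k)\otimes\Lambda$ is split surjective. It is bijective if $k$ is even. The group
$$\mathcal C=\bigoplus_{r\text{ odd},\ k\ge1,\ n\ge0}C_r(n,k)\otimes\Lambda$$
has a unique product $*$ with $\pi(x)*\pi(y)=\pi(x\times y)$. This product is associative, is graded commutative with respect to $n$, covers the product of manifolds, and adds the tridegrees $(n,k+1,r-1)$.

The part with $r=1$ is a subring, and its rationalization is the ring of [LS].

For a Morin map $f$, let $S_j(f)$ be the closed submanifold of points of type $A_i$ with $i\ge j$.

**Theorem B.** For odd $d\ge1$, the formula $\Psi^d[f]=[f|_{S_{d-1}(f)}]$ defines a ring endomorphism of $\bigoplus_{n,\ k\text{ odd}}C_1(n,k)\otimes\Lambda$. Moreover $\Psi^d\Psi^e=\Psi^{de}$.

The homomorphisms of [LS] are the rationalizations of $\operatorname{src}\circ\Psi^d$.

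**Theorem C.** Give the ring
$$R=\frac{\mathbb Q[z,X_1,X_2,\dots,Y_0,Y_1,\dots]}{(z^2Y_d+X_1Y_{d-1}+\dots+X_dY_0\ :\ d\ge1)}$$
the trigrading $|z|=(0,1,0)$, $|X_i|=(4i,2,0)$, $|Y_j|=(4j,-2,2)$. Then $\mathcal C\otimes\mathbb Q$ is isomorphic to the nonunital subring of $R$ in which the second degree is at least 2.

We also obtain the rank of every $C_r(n,k)$, for both parities of $r$ (Corollary 5.1).

**Theorem D.** Let $A\subset\mathbb Q$ be a subring containing $\frac12$. Fix $r,r',r''\ge0$ and $k,k',k''\ge1$. Pairings
$$(C_r(n,k)\otimes A)\times(C_{r'}(n',k')\otimes A)\to C_{r''}(n+n',k'')\otimes A$$
covering the product of manifolds exist for all $n,n'$ if and only if
$$\Big\lfloor\frac{r''}2\Big\rfloor\ge\Big\lfloor\frac r2\Big\rfloor+\Big\lfloor\frac{r'}2\Big\rfloor
\quad\text{and}\quad
\Big\lfloor\frac{r''+k''}2\Big\rfloor\ge\Big\lfloor\frac{r+k}2\Big\rfloor+\Big\lfloor\frac{r'+k'}2\Big\rfloor .$$

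In particular, for a fixed $r\ge2$, the maps of corank at most $r$ are not closed under any such product. The corank in Theorem A has to be allowed to grow.

**Theorem E.** Let $(n,k)=(5,1)$, or let $k=(4^e-4)/3$ and $n=3k+5$ with $e\ge2$. There is a closed oriented manifold $M^n$ with a Morin map to $\mathbb R^{n+k}$ and with the following property. No closed manifold in the unoriented cobordism class of $M\times M$ admits a map of corank at most one to $\mathbb R^{2n+h}$ with $1\le h\le n-2$.

Consequently, if a subring $A\subset\mathbb Q$ does not contain $\frac12$, there is no constant $c\ge0$ for which pairings
$$(C_1(n,k)\otimes A)\times(C_1(n',k')\otimes A)\to C_1(n+n',k+k'+c)\otimes A$$
covering the product of manifolds exist for all $n,n',k,k'$.

So the Lippner–Szűcs product exists over a subring of $\mathbb Q$ exactly when that subring contains $\frac12$. The bound $h\le n-2$ is sharp, since a generic map of a $2n$-manifold in codimension $n-1$ is Morin.

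## 2. A Thom spectrum

This section is a special case of the bordism principle for singular maps [Sa, Sz1]. We give the proof for the model that we use.

Let $a\ge b\ge0$ and $k=a-b$. For large $L$, consider the total space of $\operatorname{Hom}(\mathbb R^L,\gamma)$ over $BO(L+k)$. Its points are pairs $(V,\psi:\mathbb R^L\to V)$. Let $U_b$ be the open subset where $\dim\ker\psi\le b$, and put $U_{-1}=\emptyset$. Let $\widetilde U_b$ be the double cover on which $V$ is oriented.

Under the stabilization $(V,\psi)\mapsto(V\oplus\mathbb R,\psi\oplus1)$, the Thom spaces of $\gamma$ over $\widetilde U_b$ form a spectrum $\mathbf M(a,b)$ with Thom class in degree 0. Put $D_n(a,b)=\pi_n\mathbf M(a,b)$. By the Pontryagin–Thom theorem, this is the bordism group of closed oriented manifolds $M^n\subset\mathbb R^{n+k+L}$ with a bundle map $\psi:\mathbb R^L\to\nu_M$ whose kernels have dimension at most $b$.

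**Proposition 2.1.** If $k\ge1$, then $C_b(n,k)\cong D_n(k+b,b)$, compatibly with $\operatorname{src}$.

*Proof.* Write $\operatorname{Hom}_b$ for the linear maps with kernel of dimension at most $b$. The stabilization
$$\operatorname{Hom}_b(\mathbb R^m,\mathbb R^{m+k})\to\operatorname{Hom}_b(\mathbb R^{m+1},\mathbb R^{m+k+1})$$
is $(m+k-1)$-connected. Indeed, the maps killing the last basis vector have codimension $m+k+1$. Their complement fibres over $\mathbb R^{m+k+1}\setminus0$, with fibre homotopy equivalent to the smaller space.

It follows that both maps of bundles
$$\operatorname{Hom}_b(TM,\mathbb R^{n+k})\xrightarrow{\ \varphi\mapsto\varphi\oplus1\ }\operatorname{Hom}_b(TM\oplus\mathbb R^L,\mathbb R^{n+k+L})\xleftarrow{\ \psi\mapsto1\oplus\psi\ }\operatorname{Hom}_b(\mathbb R^L,\nu_M)\tag{1}$$
are fibrewise $n$-connected. So a section of the middle bundle can be deformed into either outer bundle. The same holds over a cobordism relative to its boundary, with $n+1$ in place of $n$. Hence the three kinds of sections define the same bordism group.

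Gromov's theorem says that an open ample first-order relation satisfies the relative, $C^0$-dense h-principle [EM, Chapter 18]. For maps of bounded corank the h-principle goes back to Feit [F]. To check ampleness, fix a linear map on a hyperplane. If its kernel has dimension less than $b$, every extension is allowed. If the dimension exceeds $b$, none is. If it equals $b$, the remaining vector must avoid a subspace of codimension $k+b+1\ge2$.

Thus sections of the left-hand bundle can be deformed to differentials of maps. This holds on closed manifolds, and on cobordisms relative to collars. ∎

We use the following operations.

* The map $\iota:\mathbf M(a,b)\to\mathbf M(a+1,b)$ replaces $V$ by $\mathbb R\oplus V$.
* For $a>b$, the map $\pi:\mathbf M(a,b)\to\mathbf M(a,b+1)$ precomposes $\psi$ with the projection $\mathbb R\oplus\mathbb R^L\to\mathbb R^L$.
* The deck transformation gives an involution $\sigma$ of $\mathbf M(a,b)$. It reverses the orientation of $M$ and commutes with $\iota$ and $\pi$.
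* Direct sum of bundle maps gives pairings $D_n(a,b)\otimes D_{n'}(a',b')\to D_{n+n'}(a+a',b+b')$ covering the product of manifolds. Here we take $L$ even, so that stabilization introduces no signs.

This $\pi$ induces the geometric projection. To see this, write $f=(f',h)$, with $h$ the last coordinate. The homotopy
$$(v,t)\mapsto\big(df'(v),\ (1-u)\,dh(v)+ut\big),\qquad 0\le u\le1,$$
joins $df$, extended by zero on $\mathbb R$, to $df'\oplus1$. Its kernels have dimension at most $b+1$.

Put $\tau=-\sigma$. The inverse of a cobordism class is obtained by reversing the orientation of the source and reflecting the target, as the usual bent cylinder shows. Therefore **a reflection of the target acts on $C_b(n,k)$ as $\tau$.**

## 3. The spectrum away from 2

We filter $U_b$ by corank. This is Kazarian's method, which was used for the real corank strata in [FR]. For corank one, an involution relating projected immersions to Morin maps appears in [Sz1].

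Throughout this section we work in an arbitrary bounded range of degrees and take $L$ sufficiently large. Coefficients are $\Lambda$, possibly twisted by the sign system of a line bundle. Let $\omega$ be the system given by $\det\gamma$. Pontryagin classes are denoted by $P_i$.

Recall that $H^*(BO(j))=\Lambda[P_1,\dots,P_{\lfloor j/2\rfloor}]$. With coefficients twisted by the determinant, the cohomology is zero for odd $j$. For even $j$, including $j=0$, it is the free $H^*(BO(j))$-module on the Euler class, which has degree $j$.

Let $Z_i=U_i\setminus U_{i-1}$ and $j=k+i$. The kernel bundle $\kappa$ and the cokernel bundle $Q$ give a homotopy equivalence $Z_i\simeq\operatorname{Gr}_i(\mathbb R^L)\times BO(j)$. In our range this is $BO(i)\times BO(j)$. The normal bundle of $Z_i$ is $\operatorname{Hom}(\kappa,Q)$, and $\gamma$ restricts stably to $Q-\kappa$. The Thom isomorphism gives, for $\epsilon=0,1$,
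$$H^*(U_i,U_{i-1};\omega^\epsilon)\cong H^{*-ij}\big(BO(i)\times BO(j);\ (\det\kappa)^{j+\epsilon}\otimes(\det Q)^{i+\epsilon}\big).\tag{2}$$

Let $I_{p,q}\subset\Lambda[P_1,P_2,\dots]$ be the kernel of the substitution
$$1+P_1+P_2+\cdots\ \longmapsto\ \frac{(1+\xi_1)\cdots(1+\xi_p)}{(1+\eta_1)\cdots(1+\eta_q)},\tag{3}$$
where all the variables $\xi_i,\eta_j$ have degree 4.

**Lemma 3.1.** We have $H^*(U_b)=\Lambda[P_1,P_2,\dots]/I_{p,q}$, where $p=\lfloor a/2\rfloor$ and $q=\lfloor b/2\rfloor$.

*Proof.* For $\epsilon=0$, the group (2) vanishes if $i$ and $j$ are both odd. Otherwise it is concentrated in even degrees. So the sequences
$$0\to H^*(U_i,U_{i-1})\to H^*(U_i)\to H^*(U_{i-1})\to0$$
are exact. In particular $H^*(BO)\to H^*(U_b)$ is onto.

We now use the Euler class argument of Atiyah and Bott [AB]. The composite $H^*(U_i,U_{i-1})\to H^*(U_i)\to H^*(Z_i)$ is multiplication by the twisted Euler class of $\operatorname{Hom}(\kappa,Q)$. We claim that it is injective.

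We may assume that $i$ and $j$ are not both odd. Pullback to $BSO(i)\times BSO(j)$ is injective by transfer, and the cohomology of that space is a domain. The Euler class is nonzero there, because $\operatorname{Hom}(\mathbb R^i,\mathbb R^j)$ has no zero weight for the maximal torus. This proves the claim.

By induction, $H^*(U_b)$ embeds in $\bigoplus_{i\le b}H^*(Z_i)$. In terms of Pontryagin roots, restriction from $BO$ to $Z_b$ is the substitution (3). Restriction to the other $Z_i$ is obtained from it by setting some variables equal to zero. Hence the kernel of $H^*(BO)\to H^*(U_b)$ is $I_{p,q}$. ∎

**Lemma 3.2.** We have $H^*(U_b;\omega)=0$ unless $a$ and $b$ are both even. If they are both even, then $H^*(U_b;\omega)\cong H^{*-(ab+a+b)}(BO(a)\times BO(b))$.

*Proof.* Suppose $k$ is odd. For $\epsilon=1$, the factor of odd rank in (2) carries twisted coefficients. So all the groups (2) vanish.

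Now let $k$ be even. It suffices to prove
$$H^*(U_{i+1},U_{i-1};\omega)=0\qquad\text{for even } i.\tag{4}$$
Indeed, (4) gives the vanishing for odd $b$ by induction. For even $b$, only the term (2) with $i=b$ remains, and it has the stated form.

Let $\kappa'$ and $Q'$ be the kernel and cokernel bundles on $Z_{i+1}$. They have odd ranks $i+1$ and $j+1$. Regard $Q'$ as $(\operatorname{im}\psi)^\perp$. A tubular neighbourhood $T$ of $Z_{i+1}$ consists of the maps $\psi+\alpha\circ\operatorname{pr}_{\kappa'}$ with $\alpha\in\operatorname{Hom}(\kappa',Q')$ small. The kernel of such a map is $\ker\alpha$.

Thus $T\cap Z_i$ is the locus where $\alpha$ has rank one. Up to a positive scalar, such an $\alpha$ amounts to splittings $\kappa'=\kappa\oplus\ell$ and $Q'=Q\oplus\ell$ with $\ell$ a line. So $T\cap Z_i\to Z_i$ is equivalent to the projection
$$BO(i)\times BO(j)\times BO(1)\to BO(i)\times BO(j).$$
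Since $BO(1)$ is $\Lambda$-acyclic, the Thom isomorphism gives
$$H^*(U_i,U_{i-1};\omega)\cong H^*(T\cap U_i,T\cap U_{i-1};\omega).$$
Excision gives $H^*(U_{i+1},U_i;\omega)\cong H^*(T,T\cap U_i;\omega)$. By the five lemma, the group in (4) is therefore $H^*(T,T\cap U_{i-1};\omega)$.

This pair fibres over $BO(i+1)\times BO(j+1)$ with fibre $(E,E\setminus K)$. Here $E=\operatorname{Hom}(\mathbb R^{i+1},\mathbb R^{j+1})$, and $K$ is the cone of maps of rank at most one. The link of $K$ is $(S^i\times S^j)/\pm1$. Since $i$ and $j$ are even, its reduced $\Lambda$-homology is a single copy of $\Lambda$, generated by the fundamental class. This remains true when $i$ or $j$ is zero. By Alexander duality, $H^*(E,E\setminus K)$ is also a single copy of $\Lambda$.

The component group of $O(i+1)\times O(j+1)$ is generated by $(-1,1)$ and $(1,-1)$. Both act on $E$ as $-1$. This map reverses the orientation of the odd-dimensional space $E$. It also reverses the fundamental class of the link, because it acts antipodally on one even-dimensional sphere. So it acts trivially on $H^*(E,E\setminus K)$.

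The Serre spectral sequence now identifies our group with a shift of
$$H^*\big(BO(i+1)\times BO(j+1);\ \det\kappa'\otimes\det Q'\big),$$
which is zero. ∎

Identify $\Omega_*\otimes\mathbb Q$ with the ring $H_*(BSO;\mathbb Q)$ by the normal Gauss map. Let $F_{p,q}\subset\Omega_*\otimes\mathbb Q$ be the annihilator of $I_{p,q}$. Let $D^\pm(a,b)$ be the $\pm1$ eigenspaces of $\tau$ on $D_*(a,b)\otimes\Lambda$.

**Proposition 3.3.**

1. $D^-(a,b)=0$ unless $a$ and $b$ are both even.
2. If $a$ is even, $\iota:D^+(a,b)\to D^+(a+1,b)$ is bijective. If $b$ is even and $a>b$, then $\pi:D^+(a,b)\to D^+(a,b+1)$ is bijective.
3. The map $\operatorname{src}$ vanishes on $D^-(a,b)$. It maps $D^+(a,b)\otimes\mathbb Q$ isomorphically onto $F_{\lfloor a/2\rfloor,\lfloor b/2\rfloor}$.

*Proof.* The idempotents $(1\pm\tau)/2$ split $\mathbf M(a,b)[\frac12]$ as $\mathbf M^+\vee\mathbf M^-$. The involution $\sigma$ changes the sign of the Thom class. So, under the Thom isomorphism, $\tau$ acts as the deck transformation of $\widetilde U_b$. Hence
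$$H^*(\mathbf M^+)=H^*(U_b),\qquad H^*(\mathbf M^-)=H^*(U_b;\omega).$$
These spectra are bounded below and of finite type over $\Lambda$. Cohomology therefore detects equivalences between them, and Lemma 3.2 gives part 1.

The maps $\iota$ and $\pi$ preserve Pontryagin classes. In the cases listed in part 2 they leave $\lfloor a/2\rfloor$ and $\lfloor b/2\rfloor$ unchanged. So Lemma 3.1 gives part 2.

Since $\operatorname{src}\circ\tau=\operatorname{src}$, the source map kills $D^-$. By the rational Hurewicz theorem, on $D^+\otimes\mathbb Q$ it is the map $H_*(U_b;\mathbb Q)\to H_*(BO;\mathbb Q)=H_*(BSO;\mathbb Q)$. Part 3 is thus the dual of Lemma 3.1. ∎

## 4. The ring and its endomorphisms

**Proof of Theorem A.** By Proposition 2.1, the projection in question is
$$\pi:D(k+r,r-1)\otimes\Lambda\to D(k+r,r)\otimes\Lambda.$$
By Proposition 3.3, the target equals its plus part, and the plus part of the source maps isomorphically onto it. If $k$ is even, then $k+r$ is odd and the source has no minus part. This proves the assertions about $\pi$.

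It also shows that $\tau=1$ on $\mathcal C$. So permutations of the target coordinates act trivially on $\mathcal C$, and reversing the source orientation acts as $-1$.

We now follow the idea of [LS]. Let $x$ and $y$ have even corank bounds. In $\mathcal C$ we have
$$\pi(x\times y)=x\times\pi(y)=\pi(x)\times y.$$
The first equality holds by definition, and the second follows by permuting target coordinates before projecting. Hence $\pi(x\times y)$ vanishes if $\pi(x)$ or $\pi(y)$ does. Since $\pi$ is onto, the formula $\pi(x)*\pi(y)=\pi(x\times y)$ defines a unique biadditive product. It sends $(r,k)$ and $(r',k')$ to $(r+r'-1,\ k+k'+1)$.

Associativity and compatibility with $\operatorname{src}$ follow from the same properties of $\times$. Interchanging the factors permutes target coordinates and changes the source orientation by $(-1)^{nn'}$. This gives graded commutativity. ∎

**Proof of Theorem B.** Let $f$ be a Morin map of odd codimension $k$. Put $S_0=M$ and $S_i=S_i(f)$. Let $\ell$ be the kernel line bundle on $S_1$, and let $N_i$ be the normal bundle of $S_i$ in $S_{i-1}$. It has even rank $k+1$.

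Along $S_i$, the line $\ell$ is tangent to $S_{i-1}$. By genericity, $S_{i+1}$ is the transverse zero set of the resulting section of $\operatorname{Hom}(\ell,N_i)$. Thus $N_{i+1}\cong\operatorname{Hom}(\ell,N_i)$ over $S_{i+1}$.

A local trivialization of $\ell$ and a local orientation of $N_1$ therefore orient $N_1\oplus\dots\oplus N_{d-1}$. The result does not depend on the first choice, because each rank is even. It does not depend on the second, because $d-1$ is even. So $S_{d-1}$ is canonically oriented.

The restriction $f|_{S_{d-1}}$ has corank at most one, and the construction applies equally to cobordisms. We obtain additive maps
$$\Psi^d:C_1(n,k)\to C_1\big(n-(d-1)(k+1),\ d(k+1)-1\big).$$

Now let $g$ be an immersion of even codimension with normal bundle $\nu$. Define $E^d[g]=[g|_Z]$, where $Z$ is the zero set of a transverse section of $\nu^{\oplus(d-1)}$. By relative transversality, this is well defined on cobordism classes.

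Taking products of sections gives $E^d(x\times y)=E^dx\times E^dy$. There are no signs, because all ranks are even. The normal bundle of $g|_Z$ is $\nu^{\oplus d}|_Z$. Since $(e-1)+(d-1)e=de-1$, it follows that $E^dE^e=E^{de}$.

We claim that $\Psi^d\pi=\pi E^d$; compare the description of the strata of projected immersions in [SzT]. Perturb $g$ so that its projection $f$ is generic. Then $S_1$ is the transverse zero set of the normal component of the vertical unit vector. So $N_1\cong\nu$, and the vertical vector trivializes $\ell$.

Each $S_{i+1}$ is therefore the transverse zero set of a section of $\nu|_{S_i}$. Extend these sections to $M$. Together they form a transverse section of $\nu^{\oplus(d-1)}$ with zero set $S_{d-1}$. Its normal derivative is block triangular, so it induces the orientation defined above. This proves the claim.

Since $\pi$ is a surjective ring homomorphism after inverting 2, both identities for $E^d$ descend to $\Psi^d$. ∎

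## 5. The rational ring and the classification of products

Let $\zeta$ be the tautological oriented plane bundle over $\mathbb{CP}^\infty$. Let $\beta_i$ and $\bar\beta_i$ in $H_{4i}(BSO;\mathbb Q)$ be the images of the class dual to $e(\zeta)^{2i}$ under the maps classifying $\zeta$ and $-\zeta$. Then $\beta_0=\bar\beta_0=1$, and it is standard that $\Omega_*\otimes\mathbb Q=\mathbb Q[\beta_1,\beta_2,\dots]$. Since $\zeta-\zeta$ is trivial,
$$\sum_{i+j=d}\beta_i\bar\beta_j=0\qquad(d\ge1).\tag{5}$$

The substitution (3) is induced by the map $(\mathbb{CP}^\infty)^{p+q}\to BSO$ that classifies the sum of the first $p$ plane bundles minus the sum of the other $q$. So $F_{p,q}$ is the image of this map in homology:
$$F_{p,q}=\operatorname{span}\{\beta_{i_1}\cdots\beta_{i_p}\bar\beta_{j_1}\cdots\bar\beta_{j_q}\ :\ \text{all indices}\ge0\}.\tag{6}$$
In particular, the products of elements of $F_{p,q}$ and $F_{p',q'}$ span $F_{p+p',q+q'}$.

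We also use the hook theorem of Berele and Regev [BR]. Regard $P_i$ as the $i$th elementary symmetric function, and let $s_\lambda$ be the Schur functions. The theorem says that (3) kills $s_\lambda$ if $\lambda_{p+1}>q$, and that the images of the remaining $s_\lambda$ are linearly independent. It follows that
$$F_{p,q}\subset F_{p'',q''}\iff p\le p''\text{ and }q\le q''.\tag{7}$$
Indeed, the inclusion means that $\lambda_{p+1}\le q$ implies $\lambda_{p''+1}\le q''$. Testing this on a partition with $p$ very long rows, and on one with $q$ very long columns, gives the two inequalities. The converse is clear.

Proposition 3.3, Lemma 3.2 and the hook theorem give all the ranks.

**Corollary 5.1.** Put $a=k+r$, $p=\lfloor a/2\rfloor$ and $q=\lfloor r/2\rfloor$. Unless $r$ and $k$ are both even, $\operatorname{src}$ is rationally injective on $C_r(n,k)$. In that case the rank is the number of partitions $\lambda$ with $4|\lambda|=n$ and $\lambda_{p+1}\le q$. If $r$ and $k$ are both even, the rank is this number plus the coefficient of $t^n$ in
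$$\frac{t^{ar+a+r}}{\prod_{i=1}^p(1-t^{4i})\prod_{i=1}^q(1-t^{4i})}.$$

**Proof of Theorem C.** Send $x\in C_r(n,k)\otimes\mathbb Q$, with $r$ odd, to
$$\operatorname{src}(x)\,z^{k+r}v^{(r-1)/2}\in(\Omega_*\otimes\mathbb Q)[z,v].$$
By Theorem A this map is multiplicative. By Proposition 3.3 it identifies $\mathcal C\otimes\mathbb Q$ with the part $a-2q\ge2$ of
$$R'=\bigoplus_{a,q\ge0}F_{\lfloor a/2\rfloor,q}\,z^av^q.$$
By (6), the ring $R'$ is generated by $z$, the $\beta_iz^2$ and the $\bar\beta_jv$. By (5), the assignments $X_i\mapsto\beta_iz^2$ and $Y_j\mapsto\bar\beta_jv$ define a surjection $R\to R'$. The second degree in $R$ corresponds to $a-2q$. It remains to prove injectivity.

Put $X_0=z^2$ and $c_d=\sum_{i+j=d}X_iY_j$. Fix $m$, and work in $\mathbb Q[z,X_1,\dots,X_m,Y_0,\dots,Y_m]$. The equations $c_0=\dots=c_m=0$ say that
$$\Big(\sum X_it^i\Big)\Big(\sum Y_jt^j\Big)\equiv0\pmod{t^{m+1}}.$$
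Their complex zero set is the union, over $0\le s\le m+1$, of the coordinate subspaces
$$X_0=\dots=X_{s-1}=Y_0=\dots=Y_{m-s}=0.$$
It therefore has codimension $m+1$. The $c_d$ are homogeneous for the positive grading $\deg z=\deg Y_j=1$, $\deg X_i=2$. So they form a regular sequence in any order.

Hence $c_0=z^2Y_0$, and with it $z$, is a nonzerodivisor in the quotient $R_m$ by $(c_1,\dots,c_m)$. After inverting $z$, the relations eliminate $Y_1,\dots,Y_m$. Thus
$$R_m\subset R_m[z^{-1}]=\mathbb Q[z^{\pm1},Y_0,X_1,\dots,X_m].$$
The last ring embeds in $(\Omega_*\otimes\mathbb Q)[z^{\pm1},v]$, because the $\beta_i$ are algebraically independent. Since $R=\varinjlim R_m$, the map $R\to R'$ is injective. ∎

**Proof of Theorem D.** Put $p=\lfloor(k+r)/2\rfloor$ and $q=\lfloor r/2\rfloor$, and similarly with primes.

If the pairings exist, Proposition 3.3(3) and (6) give $F_{p+p',q+q'}\subset F_{p'',q''}$. The inequalities follow from (7).

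Conversely, assume the inequalities. Proposition 3.3 gives a map
$$C_r(*,k)\otimes\Lambda\to D^+(k+r,r)\cong D^+(2p,2q)$$
that preserves $\operatorname{src}$, and likewise for $(r',k')$. Apply these two maps, and then the direct sum pairing into $D(2p+2p',2q+2q')\otimes\Lambda$. By assumption, $2p+2p'\le k''+r''$ and $2q+2q'\le r''$. So iterating first $\iota$ and then $\pi$ leads to $D(k''+r'',r'')\otimes\Lambda$. Tensoring with $A$ gives the required pairing. ∎

## 6. The prime 2

In this section cohomology has coefficients in $\mathbb F_2$. Let $\bar w_i$ be the normal Stiefel–Whitney classes of a manifold, and put
$$\Delta_{u,v}=\bar w_{u+1}\bar w_v+\bar w_u\bar w_{v+1}.$$
The first lemma is a form of the Thom–Porteous calculation.

**Lemma 6.1.** Let $M^n$ be closed, and let $f:M\to\mathbb R^{n+k}$ have corank at most two, with $df$ transverse to the corank-two stratum. Let $\Sigma$ be the corank-two locus and $\kappa$ its kernel bundle.

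1. The pushforward to $M$ of any polynomial in $w_1(\kappa),w_2(\kappa)$ is a sum of classes $\Delta_{u,v}$ with $u,v\ge k+1$.
2. If $\Sigma=\emptyset$, then $\Delta_{u,v}=0$ for all $u,v\ge k+1$.

*Proof.* Let $\ell_1,\ell_2$ be the tautological lines on $Y=\mathbb P(TM)\times_M\mathbb P(TM)$, and put $t_i=w_1(\ell_i)$. The projective bundle formula pushes $t_1^ut_2^v$ forward to $\bar w_{u-n+1}\bar w_{v-n+1}$ on $M$.

The locus where $\ell_1\perp\ell_2$ and $df$ kills both lines is $\mathbb P(\kappa)$. It is the transverse zero set of a section of
$$(\ell_1\otimes\ell_2)^*\oplus\operatorname{Hom}(\ell_1\oplus\ell_2,\mathbb R^{n+k}).$$
So it is dual to $(t_1+t_2)(t_1t_2)^{n+k}$. The pushforward of $t_1^ut_2^v$ from $\mathbb P(\kappa)$ to $M$ is therefore $\Delta_{k+1+u,\,k+1+v}$. This proves part 2.

A polynomial $g$ in $w_1(\kappa),w_2(\kappa)$ pulls back to a polynomial in $t_1,t_2$ on $\mathbb P(\kappa)$. The pushforward of $t_1g$ to $\Sigma$ is $g$. This proves part 1. ∎

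We next prove a converse up to cobordism, well beyond the range $n<2(k+2)$ in which generic maps are Morin. The method, comparing the normal bordism class of a singular locus with its ordinary bordism class, is that of Koschorke [K].

**Proposition 6.2.** Let $k\ge2$ be even, and let $n\le3k+5$ be odd. Let $M^n$ be closed and oriented, with $\Delta_{u,v}=0$ for all $u,v\ge k+1$. Then an odd multiple of $[M]$ lies in $\operatorname{src}C_1(n,k)$.

*Proof.* Since $n<3(k+3)$, a generic map $f:M\to\mathbb R^{n+k}$ has corank at most two. Put $j=k+2$. The corank-two locus $\Sigma$ has odd dimension $c=n-2j<j$. We may assume $c>0$, since otherwise $f$ is already Morin.

Let $\widetilde Z$ be the corank-two stratum of $\widetilde U_2$. Let $\mathbf X$ be the Thom spectrum of
$$W=\operatorname{Hom}(\kappa,Q)\oplus\gamma$$
over $\widetilde Z$, normalized to have its Thom class in degree 0. The cofibre of $\mathbf M(k+1,1)\to\mathbf M(k+2,2)$ is the $2j$-fold suspension of $\mathbf X$. So there is an exact sequence
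$$C_1(n,k)\to C_2(n,k)\xrightarrow{\ o\ }\pi_c\mathbf X.$$
It suffices to show that $o[f]$ has odd order.

*Step 1: comparison with oriented bordism.* The bundle $W$ is orientable, because $\gamma$ is oriented and $\kappa$ and $Q$ have even ranks. Consider the map $\theta:\widetilde Z\to BO(2)\times BSO$ classifying $(\kappa,W)$.

The fibre of $\widetilde Z\to BO(2)$ is $BSO(j)$, and $W$ restricts there stably to $3Q$. Modulo decomposables, $w_i(3Q)=w_i(Q)$. So $w_2(W),\dots,w_j(W)$ restrict to polynomial generators of the cohomology of the fibre. By the Leray–Hirsch theorem, $\theta^*$ is an isomorphism in degrees at most $j$.

The cofibre of the induced map $\mathbf X\to BO(2)_+\wedge MSO$ therefore has no mod 2 homology in degrees at most $j$. It is connective and of finite type, so its homotopy groups in those degrees are finite of odd order. Since $c+1\le j$, the kernel of
$$\theta_*:\pi_c\mathbf X\to\Omega_c(BO(2))$$
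has odd order.

The corank-two locus and its kernel bundle are unchanged by the stabilizations in (1), and they change by a bordism under homotopy. Hence $\theta_*o[f]=[\Sigma,\kappa]$.

*Step 2: this class is zero.* We use a theorem of Conner and Floyd [CF, §17]. If all torsion in the integral homology of a finite complex has order two, then its oriented bordism classes are determined by their Pontryagin and Stiefel–Whitney numbers. This applies to the Grassmannians approximating $BO(2)$.

The Pontryagin numbers of $[\Sigma,\kappa]$ vanish, because $c$ is odd and $BO(2)$ has no odd-degree rational cohomology.

On $\Sigma$ we have $T\Sigma\oplus\operatorname{Hom}(\kappa,Q)=TM$, and $Q=\kappa-TM$ stably. So every Stiefel–Whitney number of $[\Sigma,\kappa]$ is a sum of numbers $\langle y|_\Sigma\cdot g,[\Sigma]\rangle$, where $y\in H^*(M)$ and $g$ is a polynomial in $w_1(\kappa),w_2(\kappa)$. These vanish by Lemma 6.1(1), the hypothesis and the projection formula.

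Thus $\theta_*o[f]=0$, and $o[f]$ has odd order. ∎

**Proof of Theorem E.** In every case of the theorem, $n-1$ is a power of two and $n\ge5$. Let $x$ and $y$ be the generators of the cohomology of $\mathbb{RP}^{n-1}\times\mathbb{RP}^2$, so that $x^n=y^3=0$. Let $H^n$ be a smooth hypersurface dual to $x+y$, that is, a Milnor hypersurface. Put $\delta=y(x+y)$.

We have $(1+x)^{-(n-1)}=1+x^{n-1}$ and $(1+y)^{-3}=1+y$. Also $(1+x+y)(1+y)=1+x+\delta$. Therefore
$$\bar w(H)=\frac{1+x+y}{(1+x)^n(1+y)^3}=(1+x^{n-1})\Big(1+\frac{\delta}{1+x}\Big).$$
So $\bar w_1=0$, the manifold $H$ is orientable, and
$$\bar w_i=\delta x^{i-2}\qquad(2\le i\le n-2).\tag{8}$$

*Construction of $M$.* We have $\Delta_{u,v}(H)=0$ for all $u,v\ge2$. Indeed, if the degree $u+v+1$ exceeds $n$, there is nothing to prove. Otherwise all four indices lie between $2$ and $n-2$, and the two terms cancel by (8).

If $(n,k)=(5,1)$, take $M=H$. A generic map $H\to\mathbb R^6$ is Morin, since the corank-two stratum has codimension 6. In the other cases $k$ is even. Proposition 6.2 then gives a Morin map $M\to\mathbb R^{n+k}$ with $[M]$ an odd multiple of $[H]$. In all cases, $M\times M$ and $H\times H$ have the same Stiefel–Whitney numbers.

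*The obstruction on the square.* Put $\epsilon_i=\langle\bar w_i\bar w_{n-i},[H]\rangle$. For $2\le i\le n-2$, formula (8) gives
$$\epsilon_i=\big\langle y^2(x+y)^3x^{n-4},\ [\mathbb{RP}^{n-1}\times\mathbb{RP}^2]\big\rangle=1.$$
All other $\epsilon_i$ vanish, since $\bar w_1=0$ and the top normal class $\bar w_n$ of a closed $n$-manifold is zero. By the Whitney formula,
$$\langle\bar w_s\bar w_{2n-s},[H\times H]\rangle=\sum_i\epsilon_i\epsilon_{s-i}.$$
This sum has $n-3$ nonzero terms for $s=n$, and $n-4$ nonzero terms for $s=n-1$. Hence
$$\langle\Delta_{n,n-1},[H\times H]\rangle=(n-3)+(n-4)\equiv1\pmod2.$$
By Lemma 6.1(2), a closed $2n$-manifold with this Stiefel–Whitney number has no map of corank at most one to $\mathbb R^{2n+h}$ with $h+1\le n-1$. This proves the first assertion.

*Nonexistence of products.* Suppose $\frac12\notin A$. Then $A\subset\mathbb Z_{(2)}$, so the number $\Delta_{n,n-1}$ defines a homomorphism $\Omega_{2n}\otimes A\to\mathbb F_2$. Given $c$, choose $e$ so large that $2k+c\le3k+3=n-2$. This homomorphism then vanishes on $\operatorname{src}(C_1(2n,2k+c)\otimes A)$, but not on $[M]^2$. So no pairing covering the product of manifolds exists. ∎

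The failure persists if one allows only odd codimensions. To see this, compose the Morin map of $M$ with $\mathbb R^{n+k}\subset\mathbb R^{n+k+1}$, and take $e$ so large that $2(k+1)+c\le3k+3$.
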